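# The commutation relations of the spin operator for Onsager-algebra hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baxter showed that the spin operator of the superintegrable chiral Potts model obeys two commutation relations with the generators of the Onsager algebra. Their solution is known for spin-½ representations with generic parameters. Here we solve these relations, and their analogues of every order $\ell$, for representations of any spin, with coincident parameters allowed. The solutions are spanned by products of $\ell$ explicit determinants. We then prove Baxter's remaining conjecture, that $k$ stages of commutation generate exactly $2^k$ independent matrices. We also find, to within one stage, how long this pattern persists on a chain of given length.

## 1 Introduction

Onsager's solution of the Ising model [1] rests on the Lie algebra generated by the two parts of its hamiltonian. This algebra is defined by the two relations of Dolan and Grady [2]. Von Gehlen and Rittenberg [3] realized it, for every $N$, in the $N$-state superintegrable chiral Potts chain. The order parameter of that chain was conjectured by Albertini *et al* [4] and derived from functional relations by Baxter [5].

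In search of an algebraic derivation, Baxter [6, 7] adjoined the spin operator $S$ to the algebra. In [7] he proved that $S$ satisfies two commutation relations, and he made three conjectures.

1. For products of spin-½ representations with arbitrary angles $\theta_j$, the relations fix the reduced matrix of $S$, and its elements are simple products.
2. The partition function $W$ with one spin inserted is then a determinant.
3. Commuting $S$ alternately with the two hamiltonians doubles the number of independent matrices at every stage, if the chain is long enough.

Iorgov *et al* [8] proved the first conjecture and extended it to any two spin-½ sectors. Their uniqueness proof is for generic angles, and they located the exceptional angles only when there are at most three. Baxter proved the second conjecture [9] and evaluated the determinant [10]. Au-Yang and Perk [11] obtained the order parameter from the transfer matrix eigenvectors. As far as we know, the third conjecture has remained open.

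Here we extend the first two conjectures, as theorems, to arbitrary spins and to relations of any order (Theorem 2). This covers every pair of hermitian matrices that satisfies the Onsager algebra, and every product of spin operators. We recast the relations as an interpolation problem, to which a theorem of Castravet and Tevelev [12] applies.

We also prove the third conjecture (Theorem 1), by showing that the commutators of $S$ form a level-one module of affine $sl_2$. The presentation of this module that we use is the affine form of a theorem of Kostant [13]. Finite-dimensional quotients of such modules have been studied by König [14]. The idea of filtering a product of evaluation modules by degree is due to Feigin and Loktev [15].

## 2 The superintegrable chain

### Definition

We follow the notation of [7]. Let $\omega=e^{2\pi i/N}$. On a periodic chain of $L$ sites, let $Z_j$ multiply by $\omega^{\sigma_j}$ and let $X_j$ raise $\sigma_j$ by one, modulo $N$. The hamiltonian is $\mathcal H_0+k'\mathcal H_1$, where

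$$\mathcal H_0=-2\sum_{j=1}^L\sum_{n=1}^{N-1}\frac{Z_j^nZ_{j+1}^{-n}}{1-\omega^{-n}},\qquad \mathcal H_1=-2\sum_{j=1}^L\sum_{n=1}^{N-1}\frac{X_j^n}{1-\omega^{-n}}. \tag{2.1}$$

Set $\mathcal J_i=(\mathcal H_i+NL-L)/2N$. These matrices are hermitian. The matrix $N\mathcal J_0$ is diagonal, and its entries are the sums of the differences $\sigma_j-\sigma_{j+1}$, each reduced to the range $0,\dots,N-1$. On a vector with $X_j=\omega^{n_j}$, $0\le n_j<N$, the matrix $N\mathcal J_1$ takes the value $\sum_j n_j$.

Both commute with $X_1\cdots X_L$. We call the space on which this product equals $\omega^P$, $0\le P<N$, the sector of charge $P$. In it, $\mathcal J_1-P/N$ takes the values $0,1,\dots,m(P)$, where

$$m(P)=\lfloor (NL-L-P)/N\rfloor . \tag{2.2}$$

### Onsager algebra

The Onsager algebra $\mathcal O$ is the Lie algebra with generators $F_0,F_1$ and relations

$$[F_0,[F_0,[F_0,F_1]]]=4[F_0,F_1],\qquad [F_1,[F_1,[F_1,F_0]]]=4[F_1,F_0]. \tag{2.3}$$

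These hold for $F_i=2\mathcal J_i$ [3]. They are unaffected by adding constants to $F_0$ and $F_1$.

### Commutators with $S$

Fix $0<r<N$, let $S=Z_1^r$, and define

$$f_0(C)=[\mathcal J_0,C],\qquad f_1(C)=[\mathcal J_1,C]+(r/N)\,C .$$

The matrix $S$ is diagonal, and it changes $n_1$ by either $-r$ or $N-r$. This gives Baxter's relations

$$f_0(S)=0,\qquad f_1(f_1(S))=f_1(S). \tag{2.4}$$

Let $\mathcal C_0$ be the line spanned by $S$. Let $\mathcal C_k$ be the smallest space that contains $\mathcal C_{k-1}$ and is closed under $f_1$ (for $k$ odd) or $f_0$ (for $k$ even). Put

$$k_*=\max_P\,\{m(P)+m(Q)\},\qquad Q\equiv P+r \pmod N. \tag{2.5}$$

Then $k_*$ is either $2m(0)-1$ or $2m(0)$, so it grows like $2L(N-1)/N$.

**Theorem 1.** *For all $N$, $L$ and $0<r<N$,*

$$\dim\mathcal C_k=2^k\ \text{ if }k\le k_*,\qquad \dim\mathcal C_k<2^k\ \text{ if }k\ge k_*+2 .$$

*For $k\le k_*$, every linear relation among the commutators in $\mathcal C_k$ follows from (2.3) and (2.4). In particular these relations do not depend on $N$, $L$ or $r$.*

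The theorem includes Baxter's count of the relations. By the end of stage $k$, one of the two maps has been applied to $2^k$ basis matrices and the other to $2^{k-1}$. Of the results, $2^k-1$ serve to define new basis matrices. The other $1+2^{k-1}$ are his relations. We prove the theorem in section 5.

## 3 Reduced representation

For any $x$, the relations (2.3) are satisfied by

$$F_0=\begin{pmatrix}1&0\\2&-1\end{pmatrix},\qquad F_1=\begin{pmatrix}-1&2x\\0&1\end{pmatrix}. \tag{3.1}$$

Here $\frac12\operatorname{tr}F_0F_1=2x-1$, and $x=\sin^2(\theta/2)$ in terms of Baxter's angle. The eigenvectors are

$$\xi^+=(1,1),\quad \xi^-=(0,1),\quad \eta^+=(x,1),\quad \eta^-=(1,0), \tag{3.2}$$

with $F_0\xi^\pm=\pm\xi^\pm$ and $F_1\eta^\pm=\pm\eta^\pm$. Thus $\eta^+=x\xi^++(1-x)\xi^-$ and $\eta^-=\xi^+-\xi^-$.

Take complex numbers $x_1,\dots,x_\mu$, none equal to $0$ or $1$, and non-negative integers $\lambda_1,\dots,\lambda_\mu$, with sum $|\lambda|$. Let $V(\lambda,x)$ be the space of polynomials that are homogeneous of degree $\lambda_j$ in each pair of variables $\xi_j^+,\xi_j^-$. The generators act as derivations, through (3.1) with $x=x_j$ on the pair $j$. So this is a tensor product of representations of spins $\lambda_j/2$.

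We use the classification of Davies [16] and Date and Roan [17, §6]. If the $x_j$ are distinct, $V(\lambda,x)$ is irreducible. Every finite-dimensional irreducible representation of $\mathcal O$ is of this form, apart from constants added to $F_0$ and $F_1$. If the generators are hermitian, any finite-dimensional representation is an orthogonal sum of irreducible ones.

### The generalized relations

Let $V_P$ and $V_Q$ be two such representations. The matrices $C$ from $V_Q$ to $V_P$ carry the action $C\mapsto F_iC-CF_i$. As representations of $sl_2$ are self-dual, they again form a space $V(\lambda,x)$, with the two lists of parameters put together. We therefore look for vectors $v\in V(\lambda,x)$ satisfying

$$\prod_{n=0}^{a}(F_0-\alpha-a+2n)\,v=0,\qquad \prod_{n=0}^{b}(F_1-\beta-b+2n)\,v=0 . \tag{3.3}$$

Here $a,b\ge0$ are integers, and $\alpha,\beta$ are constants, which absorb those added to the generators. We call $\ell=a+b$ the order, and set

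$$p=(\ell+\beta-\alpha)/2,\qquad q=(\ell+\beta+\alpha)/2 . \tag{3.4}$$

The relations (2.4) are the case $a=0$, $b=1$. Commutation is a derivation, so a product of $\ell$ spin operators at any sites gives the case $a=0$, $b=\ell$.

## 4 Determinantal solution

### The determinants

Let $T$ be a set of $t$ indices $j$ whose $x_j$ are distinct. Let $p,q,a$ each be $0$ or $1$, with $t+p+q+a$ even. Put $b=1-a$, $\alpha=q-p$ and $\beta=p+q-1$, in agreement with (3.4).

Define $\Delta(T;p,q,a)$ to be the $t$ by $t$ determinant whose row $j\in T$ has the following entries:

$$\begin{aligned}
a=0:&\quad x_j^{p+n}\,\xi_j^+\ \ \big(0\le n<\tfrac{t+\alpha}2\big),&& x_j^{n}(1-x_j)^q\,\xi_j^-\ \ \big(0\le n<\tfrac{t-\alpha}2\big);\\
a=1:&\quad x_j^{n}\,\eta_j^+\ \ \big(0\le n<\tfrac{t+\beta}2\big),&& x_j^{p+n}(1-x_j)^q\,\eta_j^-\ \ \big(0\le n<\tfrac{t-\beta}2\big).
\end{aligned} \tag{4.1}$$

An empty determinant is $1$. For $a=0$, a Laplace expansion shows that $\Delta$ is a Vandermonde determinant times

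$$\sum_{I\subset T,\ |I|=(t+\alpha)/2}\ \frac{\prod_{i\in I}x_i^p\,\xi_i^+\ \prod_{j\in T\setminus I}(1-x_j)^q\,\xi_j^-}{\prod_{i\in I,\ j\in T\setminus I}(x_j-x_i)} . \tag{4.2}$$

Apart from the normalization of the basis vectors, this is the product solution of [7, 8]. There is a similar expansion in the $\eta_j^\pm$ when $a=1$. In both cases $\Delta\ne0$.

We now check that $\Delta$ solves (3.3). Put $D=(t+p+q+a)/2-1$. Let $\Xi$ be the space of polynomial vectors $s(x)=(s_1,s_2)$ such that

$$\deg s_1\le D,\quad \deg s_2\le D-a,\quad s_1(0)=0\text{ if }p=1,\quad s_1(1)=s_2(1)\text{ if }q=1 .$$

It has dimension $t$, and the columns of (4.1) are the values at the $x_j$ of a basis of $\Xi$. Any other basis gives the same determinant, up to a non-zero factor.

From (3.2), $\Xi$ contains at least $(t\pm\alpha-a)/2$ independent polynomial multiples of $\xi^\pm$. Taking these among the basis, we see that each monomial of $\Delta$ has at least that many factors $\xi^\pm$. Its $F_0$-eigenvalue therefore lies between $\alpha-a$ and $\alpha+a$. Likewise $\Xi$ contains at least $(t\pm\beta-b)/2$ independent multiples of $\eta^\pm$, which confines $F_1$ between $\beta-b$ and $\beta+b$. The eigenvalues have the parity of $t$, so (3.3) holds.

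### The general solution

For two indices with $x_i=x_j$, we also define the bracket $[ij]=\xi_i^+\xi_j^--\xi_i^-\xi_j^+$. It is annihilated by $F_0$ and $F_1$.

**Theorem 2.** *If the $x_j$ are distinct, the solutions of (3.3) in $V(\lambda,x)$ are spanned by the products*

$$\prod_{i=1}^{\ell}\Delta(T_i;p_i,q_i,a_i),\qquad \sum p_i=p,\quad\sum q_i=q,\quad\sum a_i=a, \tag{4.3}$$

*in which each index $j$ occurs exactly $\lambda_j$ times. If some $x_j$ coincide, the same is true when the products may also contain brackets.*

*Proof.* The generators are derivations, so $a,b,\alpha,\beta$ add when solutions are multiplied. Hence all these products are solutions.

For the converse, first let the $x_j$ be distinct. Adding factors with $\lambda_j=0$, we can take $\mu\ge2$. We can also take $\alpha+a$ and $\beta+b$ to be integers with the parity of $|\lambda|$, since otherwise (3.3) forces $v=0$.

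Set $\xi_j^-=1$ and $\xi_j^+=y_j$. Then

$$\eta_j^-=y_j-1,\qquad \eta_j^+=x_j(y_j-w_j),\qquad w_j=1-1/x_j .$$

The $w_j$ are distinct, and differ from $0$ and $1$. The vector $v$ becomes a polynomial of degree at most $\lambda_j$ in $y_j$. Put $d=(|\lambda|+\alpha+a)/2$.

The first equation (3.3) says that all monomials of $v$ have total degree between $d-a$ and $d$. Now expand $v$ in the $\eta_j^\pm$. The second equation says that every term has at least $(|\lambda|-\beta-b)/2=d-q$ factors $\eta^-$, and at least $(|\lambda|+\beta-b)/2=d-(\ell-p)$ factors $\eta^+$.

Introduce $y_0$ to make $v$ a form of degree $d$ on the projective space $\mathbb P^\mu$. All the conditions then say that this form has multiplicity at least $d-\nu$ at each of the following $\mu+3$ points:

| point | $\nu$ |
|---|---|
| the coordinate point $j$, for $1\le j\le\mu$ | $\lambda_j$ |
| $(1:0:\dots:0)$ | $a$ |
| $(1:1:\dots:1)$ | $q$ |
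| $(1:w_1:\dots:w_\mu)$ | $\ell-p$ |

A negative multiplicity imposes no condition. Note that

$$\textstyle\sum\nu=2d+\ell . \tag{4.4}$$

With $w_0=1$, all these points lie on the rational normal curve $y_j=w_j/(w_j+z)$, $0\le j\le\mu$, with parameter $z$.

We now use Theorem 1.2 of Castravet and Tevelev [12], which in this notation reads as follows.

> Take any $\mu+3$ distinct points on a rational normal curve in $\mathbb P^\mu$. Form the direct sum, over all integers $d$ and $\nu$, of the spaces of forms of degree $d$ with multiplicities at least $d-\nu$. This ring is generated by the summands in which $2d+1$ of the $\nu$ equal $1$ and the rest equal $0$. Each of these summands is one-dimensional.

By (4.4), the generating summands are those with $\ell=1$ and with every $\lambda_j,p,q,a$ equal to $0$ or $1$. Each is therefore spanned by one of our determinants. The numbers $\lambda_j,p,q,a,\ell$ are linear in $d$ and the $\nu$, so they add under multiplication. Thus $v$ is a sum of products (4.3).

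If some $x_j$ coincide, apply the Clebsch–Gordan series to each group of equal $x_j$. It expresses $V(\lambda,x)$ as a direct sum of images of spaces with distinct parameters. The embeddings are composed of polarizations and multiplications by brackets. They commute with $F_0$ and $F_1$, so every solution is a sum of images of products (4.3). Each determinant is linear in each of its pairs of variables. Polarization therefore only distributes the determinants among the indices of a group, and the result is a sum of products of the stated form. ∎

### Consequences

**a) Selection rules.** A non-zero solution requires $p,q\in\{0,\dots,\ell\}$ and $|\lambda|+p+q+a$ even. For distinct $x_j$ it also requires every $\lambda_j\le\ell$.

**b) Higher spin.** Let the $x_j$ be distinct and let all the spins be $\ell/2$. Then each $T_i$ is the full set, and parity allows four triples $(p_i,q_i,a_i)$. The numbers $\ell,p,q,a$ fix how often each triple occurs. So a solution, if there is one, is unique up to a factor and is a single product of $\ell$ determinants.

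**c) Uniqueness in Baxter's case.** Let $\ell=1$ and all $\lambda_j=1$, and suppose that $p,q\in\{0,1\}$ and $\mu+p+q+a$ is even. If a value of $x$ occurs $n$ times, only the spin $0$ or spin ½ part of those $n$ factors can contribute. Its multiplicity is the Catalan number $\mathrm{Cat}_{\lceil n/2\rceil}$. The number of independent solutions is the product of these numbers over the distinct values of $x$. Hence, for $\cos\theta_j\ne\pm1$, *the solution is unique if and only if no three of the $\cos\theta_j$ are equal*. This was observed for $\mu\le3$ in [8].

**d) The partition function.** Let $v_P,v_Q$ be the lowest eigenvectors of $F_0$ in $V_P,V_Q$. Let $H$ be any linear combination of the generators, let $C$ be a matrix satisfying (3.3), and consider

$$W=v_P^\dagger\, e^{-\tau H}\,C\,e^{-\tau' H}\,v_Q .$$

The exponentials act by linear substitutions on each pair $\xi_j^\pm$. Pairing with $v_P^\dagger$ and $v_Q$ then evaluates the polynomial $C$ at a point. So $W$ is a linear combination of the products in Theorem 2, with numbers in place of the $\xi_j^\pm$. In case b) it is a single product of $\ell$ determinants.

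## 5 The commutators

In this section $\ell=1$. For any solution $v$ of (3.3), define spaces $\mathcal C_k(v)$ as in section 2. The first stage uses whichever generator has the quadratic relation.

### The affine algebra

Let $\mathfrak g=sl_2$, with its usual basis $e^+,e^-,h$. Let $\hat{\mathfrak g}=\mathfrak g[x,x^{-1}]\oplus\mathbb CK$ be the affine algebra, with Chevalley generators

$$e_0^\pm=e^\pm,\quad h_0=h,\qquad e_1^+=x^{-1}e^-,\quad e_1^-=x\,e^+,\quad h_1=K-h .$$

Let $\mathfrak b$ be the Borel subalgebra generated by the $e_i^+$ and $h_i$. With $x$ now an indeterminate, (3.1) reads

$$F_0=h_0+2e_0^-,\qquad F_1+K=h_1+2e_1^- . \tag{5.1}$$

Let $\mathcal L$ be the integrable module with highest vector $\Omega$, where $h_0\Omega=a\Omega$ and $h_1\Omega=b\Omega$. On it $K=1$. In Appendix A we prove the following.

**Lemma 1.** *The formulae (5.1) embed $\mathcal O$ in $\mathfrak g[x]$, and the image contains every $x^nF_0$, $n\ge0$. As an $\mathcal O$-module, $\mathcal L$ is generated by $\Omega$, with defining relations (3.3) for $\alpha=0$, $\beta=-1$.*

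So a solution $v$ of (3.3), in any representation, determines a linear map $\phi$ on $\mathcal L$ with

$$\phi(\Omega)=v,\qquad \phi F_0=(F_0-\alpha)\phi,\qquad \phi\,(F_1+1)=(F_1-\beta)\phi . \tag{5.2}$$

We need three standard facts about $\mathcal L$.

(i) It is graded by the power of $x$, which we call the degree. It has a positive definite hermitian form in which different degrees, and different weights of $h$, are orthogonal. The adjoint of $x^nX$ is $x^{-n}X^\dagger$ [18, Theorem 11.7].

(ii) For each $n\equiv a \pmod 2$, the eigenspace $h=n$ is the free module $\mathbb C[xh,x^2h,\dots]\,\Omega_n$, where $\Omega_n$ is the extremal vector of that weight. These eigenspaces span $\mathcal L$ [19].

(iii) Let $\mathfrak p_i=\mathfrak b\oplus\mathbb Ce_i^-$. Put $D_0=\mathbb C\Omega$ and $D_k=U(\mathfrak p_i)D_{k-1}$, where $i$ alternates and starts from the index with $h_i\Omega=\Omega$. The Demazure module $D_k$ is graded. It is generated over the last $\mathfrak p_i$ used by the extremal vector with $h_i=k$ [20, Chapter 8]. Its dimension is $2^k$ [21].

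By (5.1), $\mathfrak p_i=\mathbb CF_i\oplus\mathfrak b$. Since $D_{k-1}$ is stable under $\mathfrak b$, we get $D_k=\mathbb C[F_i]D_{k-1}$. Hence

$$\mathcal C_k(v)=\phi(D_k),\qquad \dim\mathcal C_k(v)\le2^k . \tag{5.3}$$

The map $\phi$ can have a large kernel, because $\mathcal L$ is not irreducible under $\mathcal O$. It remains to show that the kernel avoids $D_k$.

### The reduced commutators

**Lemma 2.** *Let $V$ be a product of $\mu$ spin-½ representations with distinct $x_j$, and let $v\in V$ be a non-zero solution of order one. Then $\phi$ maps $D_\mu$ bijectively onto $V$. Hence $\dim\mathcal C_k(v)=2^{\min(k,\mu)}$.*

*Proof.* Interchanging $F_0$ and $F_1$ in (3.1) gives an equivalent representation, as $\operatorname{tr}F_0F_1$ is unchanged. We may therefore suppose that stage $\mu$ uses $F_0$, which means that $a\equiv\mu\pmod2$. The selection rules then give $p=q$, so $\alpha=0$.

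Let $\mathcal N$ be the span of the components of highest degree of the vectors in $\ker\phi$. We proceed in three steps.

*Step 1: $\mathcal N$ is the same for $p=q=0$ and $p=q=1$.* The matrix $F_0$ is conjugate to $h$ under the constant group $SL_2$. So (ii) also holds with $h$ replaced by $F_0$, and $\Omega_n$ by its transform $\Omega'_n$.

Since $V$ is irreducible, $\phi$ is onto, and it maps each eigenspace of $F_0$ onto the corresponding eigenspace of $V$. The element $x^iF_0\in\mathcal O$ is carried by $\phi$ to a diagonal operator. Its value on the monomial $\prod_j\xi_j^{\epsilon_j}$, $\epsilon_j=\pm1$, is

$$\textstyle\sum_j\epsilon_jx_j^{\,i}+\chi_i . \tag{5.4}$$

The constants $\chi_i$ come from the shifts in (5.2).

The vector $\phi(\Omega_n')$ generates its eigenspace under these diagonal operators. It therefore has a non-zero coefficient on every monomial with $\sum\epsilon_j=n$. It follows that a vector $\Phi(xF_0,x^2F_0,\dots)\,\Omega_n'$ lies in $\ker\phi$ exactly when the polynomial $\Phi$ vanishes at all the points (5.4) with $\sum\epsilon_j=n$.

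The kernel is the sum of its parts in these eigenspaces. Translating the variables of $\Phi$ by the $\chi_i$ does not alter its component of highest degree. So $\mathcal N$ does not depend on the $\chi_i$, which proves the claim.

For $n=\mu$ there is one point (5.4), and a non-zero constant does not vanish there. Thus we also have

$$\Omega'_\mu\notin\mathcal N . \tag{5.5}$$

*Step 2: $\mathcal N$ is stable under $\mathfrak g[x]$.* By step 1 we can take $p=q=0$, so that $\alpha=0$, $\beta=-1$. By Theorem 2 we can take $v=\Delta$. Let $X(x)\in\mathfrak g[x]$ act on $V$ through the matrices $X(x_j)$.

The space $\Xi$ of section 4 is now stable under $e^+$ and $h$, with traces $0$ and $a$. Hence $e^+v=0$ and $hv=av$. As a $\mathfrak g[x]$-module, the Verma module covering $\mathcal L$ is defined by just these two relations. So it has a $\mathfrak g[x]$-linear map to $V$ that sends $\Omega$ to $v$.

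By (A2) and (3.3), this map kills the two singular vectors, and so descends to $\mathcal L$. There it satisfies (5.2), so it is $\phi$. Thus $\ker\phi$ is stable under $\mathfrak g[x]$, and therefore so is $\mathcal N$.

*Step 3: positivity.* By step 2, $\mathcal N$ is stable under $SL_2$, so (5.5) gives $\Omega_\mu\notin\mathcal N$. Now $\mathcal N$ is graded by degree and by the weight of $h$. Up to a factor, $\Omega_\mu$ is the only vector with its degree and weight. Hence $\Omega_\mu$ is orthogonal to $\mathcal N$.

By (i) and step 2, $\mathcal N^\perp$ is stable under $\mathfrak g[x^{-1}]$, and so under $\mathfrak p_0$. By (iii) it contains $D_\mu$. The form is positive definite, so $D_\mu\cap\mathcal N=0$.

Since $D_\mu$ is graded, a non-zero vector of $D_\mu\cap\ker\phi$ would have its highest component in $D_\mu\cap\mathcal N$. So $\phi$ is injective on $D_\mu$. Both $D_\mu$ and $V$ have dimension $2^\mu$, which completes the proof. ∎

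Lemma 2 applies to the $2^m$ by $2^n$ reduced matrix of [7], for arbitrary angles whose cosines are distinct and different from $\pm1$. It shows that the first $2^{m+n}$ independent commutators of that matrix form a basis of all matrices of that size.

### Proof of Theorem 1

Let $\mathcal O$ act on the $N^L$ by $N^L$ matrices through $2f_0$ and $2f_1-1$. Then $S$ satisfies (3.3) with $a=0$, $b=1$, $\alpha=\beta=0$. By (5.3), $\dim\mathcal C_k\le2^k$.

Let $u_c$ be the state with all spins equal to $c$, and put

$$v_P=N^{-1/2}\sum_{c=0}^{N-1}\omega^{-Pc}u_c .$$

This vector has charge $P$. Let $V_P$ be the representation that it generates. In Appendix B we show that $V_P$ is irreducible, with $|\lambda|=m(P)$. We also show that $V_P$ and $V_Q$ have no parameter $x_j$ in common when $P\ne Q$.

Choose $P,Q$ to attain the maximum in (2.5). The matrices from $V_Q$ to $V_P$ then form a space $V(\lambda,x)$ with distinct $x_j$ and $|\lambda|=k_*$. Projection onto this block commutes with $f_0$ and $f_1$. The block of $S$ is non-zero, because $v_P^\dagger Sv_Q=1$.

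By Theorem 2 all the $\lambda_j$ equal $1$, so $\mu=k_*$. Lemma 2 now shows that $\phi$ is injective on $D_k$ for $k\le k_*$. Hence $\dim\mathcal C_k=2^k$. The relations in $\mathcal C_k$ are then those of $D_k$, and by Lemma 1 these follow from (2.3) and (2.4).

For the upper bound, note that $S$ lies in the sum of the blocks from charge $P+r$ to charge $P$. The maps $f_0,f_1$ are hermitian for the trace form, so each block splits into irreducible parts. By Theorem 2, a part in which $S$ has a non-zero component is a product of $\mu$ spin-½ factors, with shifts $|\alpha|,|\beta|\le1$.

On such a part $f_1$ has $\mu+1$ distinct eigenvalues. On the whole block it has at most $m(P)+m(Q)+1$, so $\mu\le k_*$. Hence $2f_0$ and $2f_1-1$ have no eigenvalue greater than $k_*+1$ on the module generated by $S$.

However, the last generator used in $D_k$, namely $h_i+2e_i^-$, is conjugate to $h_i$ and has the eigenvalue $k$ there. For $k\ge k_*+2$, (5.2) shows that $\phi$ kills this eigenvector. Thus $\dim\mathcal C_k<2^k$. ∎

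## 6 Summary

We have solved the relations (3.3) for all spins and all orders, and so for any hermitian matrices that obey the Onsager algebra. The solutions are spanned by the products (4.3), together with brackets when parameters coincide. This extends both the product formula for the reduced spin matrix and the determinantal form of $W$. It also gives the exact condition for uniqueness in Baxter's case.

For the superintegrable chain we have proved the doubling conjecture. Since $k_*\to\infty$ with $L$, the spin operator of the infinite chain generates exactly the level-one module $\mathcal L$. It obeys no linear commutation relations beyond the consequences of (2.3) and (2.4).

Two points are not settled here. Theorem 1 leaves open the single stage $k=k_*+1$. Also, Theorem 2 gives a spanning set. The coefficients that belong to a particular lattice operator must be found from other information.

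## Appendix A

Here we prove Lemma 1. The matrices (3.1) define a homomorphism $\mathcal O\to\mathfrak g[x]\subset\hat{\mathfrak g}$. Give $\hat{\mathfrak g}$ its principal grading, in which the $e_i^-$ have grade $1$ and $\mathfrak b$ is the part of grade at most $0$. By (5.1), the leading term of $F_i$ is $2e_i^-$.

Filter $\mathcal O$ by the length of commutators. The associated graded algebra maps onto the algebra $\mathfrak n^-$ generated by the $e_i^-$. By (2.3), its two generators satisfy the Serre relations. These relations define $\mathfrak n^-$ [18, Theorem 9.11], so the map is an isomorphism. Hence $\mathcal O$ is embedded, and

$$\hat{\mathfrak g}=\mathcal O\oplus\mathfrak b . \tag{A1}$$

Let $\mathcal O'$ consist of those $X\in\mathfrak g[x]$ for which $\xi^-$ is an eigenvector of $X(0)$ and $\xi^+$ is an eigenvector of $X(1)$. This is a subalgebra containing $F_0$ and $F_1$. An element of $\mathcal O'\cap\mathfrak b$ is a constant traceless matrix with the three eigenvectors $\xi^+,\xi^-,\eta^-$, so it vanishes. By (A1), $\mathcal O=\mathcal O'$, and this contains every $x^nF_0$.

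By (A1) and the Poincaré–Birkhoff–Witt theorem, the Verma module with highest vector $\Omega$ is the free module $U(\mathcal O)\Omega$. In it, (5.1) gives

$$(F_0-a+2n)(e_0^-)^n\Omega=2(e_0^-)^{n+1}\Omega ,$$

and similarly for $F_1+1$. Hence

$$\prod_{n=0}^a(F_0-a+2n)\,\Omega=(2e_0^-)^{a+1}\Omega,\qquad \prod_{n=0}^b(F_1+1-b+2n)\,\Omega=(2e_1^-)^{b+1}\Omega . \tag{A2}$$

The module $\mathcal L$ is the quotient of the Verma module by the submodule generated by these two singular vectors [18, Corollary 10.4]. Each spans a line stable under $\mathfrak b$. By (A1), they therefore generate the same submodule over $\mathcal O$ as over $\hat{\mathfrak g}$. This proves the lemma.

## Appendix B

Here we derive the properties of $V_P$ used in section 5. The polynomials that appear are those of Baxter [22]. We give a direct argument, so that Theorem 1 does not depend on the functional relations.

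The sector of charge $P$ is an orthogonal sum of irreducible representations. In this sector the kernel of $\mathcal J_0$ is spanned by $v_P$. So $v_P$ lies in a single summand, which is $V_P$. Write $V_P=V(\lambda,x)$ with all $\lambda_j>0$. Being the lowest eigenvector of $F_0$, $v_P$ is proportional to $\prod_j(\xi_j^-)^{\lambda_j}$.

Define polynomials $g_P$ by

$$(1+t+\dots+t^{N-1})^L=\sum_{P=0}^{N-1}t^Pg_P(t^N). \tag{B1}$$

Each has degree $m(P)$ and positive coefficients. In the basis that diagonalizes the $X_j$, the vector $v_P$ has components of equal modulus on all states of charge $P$. So for $z>0$,

$$v_P^\dagger z^{\mathcal J_1}v_P=N^{1-L}z^{P/N}g_P(z).$$

The left-hand side is also the coefficient of $v_P$ when $z^{\mathcal J_1}v_P$ is expanded in eigenvectors of $F_0$. In one spin-½ factor,

$$z^{(F_1+1)/2}\xi^-=z\eta^+-x\eta^- ,$$

in which $\xi^-$ has the coefficient $x+(1-x)z$. Comparing the two expressions, we find

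$$g_P(z)\propto\prod_j\big(x_j+(1-x_j)z\big)^{\lambda_j}. \tag{B2}$$

In particular, $|\lambda|=m(P)$.

The operator $F_1-\frac14[F_0,[F_0,F_1]]$ is hermitian. Apart from a constant, it acts on factor $j$ as $(2x_j-1)F_0$. Its eigenvalue differences are real, so each $x_j$ is real. By (B2) the zeros of $g_P$ are then real, and hence negative.

It remains to show that, for fixed $z<0$, at most one of $g_0(z),\dots,g_{N-1}(z)$ vanishes. Extend the sequence to all integers $P$ by $g_{P-N}=zg_P$. We claim that for some integer $s$,

$$g_s\ge0,\qquad g_{s+1},\dots,g_{s+N-1}>0 . \tag{B3}$$

This gives at most one zero in each period, as required.

For $L=1$, (B3) holds with $s=0$. Suppose it holds for $L$, and let $\tilde g_P$ be the sequence for $L+1$. From (B1),

$$\tilde g_P=\sum_{i=0}^{N-1}g_{P-i},\qquad \tilde g_P-\tilde g_{P-1}=(1-z)g_P .$$

Hence $\tilde g_s<\tilde g_{s+1}<\dots<\tilde g_{s+N-1}$, and the last of these is positive. Let $s'$ be the first index in this range with $\tilde g_{s'}\ge0$. The later terms in the range are positive. For $s\le P<s'$ we have $\tilde g_{P+N}=\tilde g_P/z>0$. So (B3) holds for $L+1$, with $s'$ in place of $s$, which completes the induction.

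By (B2), $V_P$ and $V_Q$ therefore have no common parameter when $P\ne Q$.

## References

[1] L. Onsager, Phys. Rev. **65** (1944) 117.

[2] L. Dolan and M. Grady, Phys. Rev. D **25** (1982) 1587.

[3] G. von Gehlen and V. Rittenberg, Nucl. Phys. B **257** (1985) 351.

[4] G. Albertini, B.M. McCoy, J.H.H. Perk and S. Tang, Nucl. Phys. B **314** (1989) 741.

[5] R.J. Baxter, J. Stat. Phys. **120** (2005) 1.

[6] R.J. Baxter, A conjecture for the superintegrable chiral Potts model, J. Stat. Phys. **132** (2008) 983.

[7] R.J. Baxter, Some remarks on a generalization of the superintegrable chiral Potts model, arXiv:0906.3551.

[8] N. Iorgov, V. Shadura, Yu. Tykhyy, S. Pakuliak and G. von Gehlen, Spin operator matrix elements in the superintegrable chiral Potts quantum chain, arXiv:0912.5027.

[9] R.J. Baxter, Proof of the determinantal form of the spontaneous magnetization of the superintegrable chiral Potts model, ANZIAM J. **51** (2010) 309.

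[10] R.J. Baxter, Spontaneous magnetization of the superintegrable chiral Potts model: calculation of the determinant $D_{PQ}$, arXiv:0912.4549.

[11] H. Au-Yang and J.H.H. Perk, Spontaneous magnetization of the integrable chiral Potts model, arXiv:1003.4805.

[12] A.-M. Castravet and J. Tevelev, Hilbert's 14th problem and Cox rings, Compositio Math. **142** (2006) 1479.

[13] B. Kostant, A branching law for subgroups fixed by an involution and a noncompact analogue of the Borel–Weil theorem, arXiv:math/0205283.

[14] B. König, $\mathfrak k$-structure of basic representation of affine algebras, arXiv:2407.12748.

[15] B. Feigin and S. Loktev, On generalized Kostka polynomials and the quantum Verlinde rule, Amer. Math. Soc. Transl. Ser. 2 **194** (1999) 61.

[16] B. Davies, Onsager's algebra and superintegrability, J. Phys. A **23** (1990) 2245.

[17] E. Date and S.-S. Roan, The structure of quotients of the Onsager algebra by closed ideals, J. Phys. A **33** (2000) 3275.

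[18] V.G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press (1990).

[19] I.B. Frenkel and V.G. Kac, Invent. Math. **62** (1980) 23.

[20] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser (2002).

[21] Y.B. Sanderson, Dimensions of Demazure modules for rank two affine Lie algebras, Compositio Math. **101** (1996) 115.

[22] R.J. Baxter, The superintegrable chiral Potts model, Phys. Lett. A **133** (1988) 185.
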